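\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{Ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Optimal Single-Sample Regret for\\ Nonstationary Online Linear Programming}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online linear programming with $m$ resources and $n$ independent, non-identically distributed orders, when one sample of each order is given in advance. Xu, Shen, Glynn, Ye and Jaillet obtained regret $O((\log n)^2)$ assuming that the endowment is linear in $n$, the distributions vary smoothly in time, and the limiting problem is non-degenerate.

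We drop these three hypotheses. Assuming only that the conditional reward densities are bounded above and away from zero on $[0,\bar u]$, we give an algorithm with regret $O(m\log n)$ for every endowment and arbitrary distributions of resource consumption. The constant depends only on $\bar u$ and the ratio of the density bounds. A lower bound of $\Omega(m\log(n/m))$ holds even for known i.i.d.\ inputs. A second algorithm has regret $O(m^3\log n)$ for bounded rewards under just a lower bound on the hazard rate.
\end{abstract}

\section{Introduction}
In Online Linear Programming (OLP), orders arrive one at a time, each offering a reward in exchange for a bundle of limited resources, and each must be accepted or rejected on arrival \cite{AWY}. For i.i.d.\ orders with continuous rewards and a non-degenerate fluid problem, the optimal regret is of order $\log n$ \cite{LiYe,Bray}.

Demand, however, often changes over the horizon, and the data may consist of a single past run. Xu, Shen, Glynn, Ye and Jaillet \cite{Xu} modeled this by giving the decision maker one sample from the distribution of each order. They proved an $O((\log n)^2)$ bound under several regularity conditions and proposed $O(\log n)$ as the next goal. This paper determines the optimal rate and shows that most of those conditions are unnecessary.

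\subsection{Main Contribution}
Suppose that, given its consumption vector, each reward has a density on $[0,\bar u]$ whose largest and smallest values differ by a factor of at most $\kappa$. This is part of Assumption 3(d) of \cite{Xu}. Our main result, Theorem \ref{thm:main}, is the bound
\[
 Regret_n\le C\,\bar u\,\kappa^3\,m\log n
\]
for all $n\ge2$, all $m$ and all endowments. Here $C$ is an absolute constant, and the realized regret has an exponential tail. The consumption distributions may be unbounded, have different supports, and change arbitrarily between orders. Nothing is assumed about the fluid problem.

Theorem \ref{thm:lower} gives a lower bound of order $m\log(n/m)$ for known i.i.d.\ inputs. Thus, for fixed $\bar u$, $\kappa$ and $\varepsilon>0$, the minimax regret is $\Theta(m\log n)$ whenever $m\le n^{1-\varepsilon}$. Nonstationarity, degeneracy and having only one sample together cost a constant factor.

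The algorithm is new, and it uses $\kappa$ and the upper endpoint of the reward support. The re-solving rule of \cite{Xu} needs no such input, but it can have linear regret on our class (Example \ref{ex:resolve}). Theorem \ref{thm:hazard} removes both the upper density bound and the knowledge of the endpoint: for bounded rewards, a lower bound on the hazard rate gives regret $O(m^3\log n)$. Some condition of this kind is needed, since densities bounded below on intervals that do not reach zero can force regret $\Omega(\sqrt n)$ (Example \ref{ex:sqrt}).

The main difficulty is that the samples are reused, so the remaining resource depends on samples of orders that have not yet arrived. We handle this by running the analysis backward in time. We sum an exponential of the regret over all states and show that the sum is a reverse supermartingale. A log-determinant term in the algorithm's objective pays for the states that have two predecessors.

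\subsection{Related Works}
For i.i.d.\ inputs, Lueker \cite{Lueker} established the logarithmic rate for one resource. Under non-degeneracy, Li and Ye \cite{LiYe} proved $O(\log n\log\log n)$, Bray \cite{Bray} proved $\Theta(\log n)$, and Lyu \cite{Lyu} obtained $O(\log n)$ with a first-order method.

Without non-degeneracy, $O((\log n)^2)$ bounds for known i.i.d.\ inputs appear in \cite{BKK,JMZ,ChenWang,ZhangB}, and \cite{JMZ} also has $O(\log n)$ under a second-order growth condition. Zhang \cite{ZhangA} showed that $(\log n)^2$ is tight when the reward support has gaps, which our assumptions exclude. Closest to our class are Chen and Wang \cite{ChenWang}, who allow general bounded consumption and reward supports starting at zero. When the densities are bounded below on such supports, our results improve their $(\log n)^2$ to $\log n$. To our knowledge this is new even for known i.i.d.\ inputs.

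In the single-sample model, Balseiro et al.\ \cite{BKMSW} proved $\tilde O(\sqrt n)$ regret for one resource, and \cite{GSW,FSW} give multiplicative guarantees for several. Feng, Jiang and Wang \cite{FJW} obtained $O((\log n)^3)$ for finitely many types with fixed reward laws and a minimum arrival probability. Their samples need not show rewards and their reward supports avoid zero, so their result and ours are incomparable. The bound we improve directly is Theorem 3 of \cite{Xu}. That paper notes that its analysis also reaches some instances outside its Assumption 3, with rewards bounded away from zero; we do not cover those.

Several tools are borrowed. Steering consumption along a path computed from the sample appears in \cite{BKMSW,GSW}, and splitting regret into per-order losses in \cite{VB,Bray}. The log-determinant of a barrier Hessian, with its derivative formulas, is Vaidya's volumetric barrier \cite{Vaidya}; we use it with the opposite sign. Lemma \ref{lem:shift} is a self-concordance estimate in the style of \cite{NN}. Telescoping log-determinants goes back at least to \cite{LaiWei}, and counting histories from their final state is in the spirit of entropy compression \cite{MT}.

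Section \ref{sec:setup} gives the model and the algorithm. Section \ref{sec:price} studies the prices, and Section \ref{sec:state} the remaining resource. Section \ref{sec:regret} contains the regret bounds, and Section \ref{sec:concl} concludes. The remaining proofs are in Section \ref{sec:app}.

\section{Problem Setup and Algorithm}\label{sec:setup}
There are $n\ge2$ orders $z_j=(u_j,a_j)$, with reward $u_j\ge0$ and consumption $a_j\in\R^m_{\ge0}$. The endowment is $B_0\in\R^m_{>0}$. After seeing $z_j$, an algorithm $\pi$ chooses $x_j\in\{0,1\}$, subject to $\sum_ja_jx_j\le B_0$. It earns $R_n(\pi)=\sum_ju_jx_j$. Define
\[
 R_n^{off}=\max\Big\{\sum_ju_jx_j:\ \sum_ja_jx_j\le B_0,\ x\in[0,1]^n\Big\},
 \qquad Regret_n(\pi)=\E\big[R_n^{off}-R_n(\pi)\big].
\]
We write $\one$ for the all-ones vector and $\I\{\cdot\}$ for an indicator. The subscript $i$ always denotes a coordinate.

\subsection{Single-sample Setting}
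\begin{assumption}\label{as:sample}
Samples $\tilde z_j=(\tilde u_j,\tilde a_j)$, $1\le j\le n$, are revealed at the start. The $2n$ pairs $z_j,\tilde z_j$ are independent, and $\tilde z_j$ has the same law as $z_j$.
\end{assumption}

\subsection{Assumption on the Rewards}
\begin{assumption}\label{as:density}
There are known $\bar u>0$ and $\kappa\ge1$, and known functions $h_j:\R^m_{\ge0}\to(0,\bar u]$, with the following property. Given $a_j=a$, the reward $u_j$ has a density that vanishes outside $[0,h_j(a)]$, and whose supremum on that interval is at most $\kappa$ times its infimum there.
\end{assumption}
Assumption 3(d) of \cite{Xu} implies this with $h_j\equiv\bar u$ and $\kappa=\bar\mu/\underline\mu$, the ratio of their density bounds. The next example shows why the supports should reach zero.

\begin{Ex}\label{ex:sqrt}
Let $m=1$, $n=2k$ and $B_0=k$. For $j\le k$, let $a_j=1$ and let $u_j$ be uniform on $[1,2]$. For $j>k$, let $a_j$ be uniform on $\{0,1\}$ and let $u_j$ be independently uniform on $[3,4]$. Every online algorithm has regret $\Omega(\sqrt n)$, even if it knows the distributions.
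\end{Ex}

The algorithm of \cite{Xu} prices order $j$ by the dual solution of the LP formed from $\tilde z_j,\dots,\tilde z_n$ and the remaining resource. Assumption \ref{as:density} is not enough for that rule.

\begin{Ex}\label{ex:resolve}
Let $m=1$, $n=2k$ and $B_0=k$. Let the rewards be uniform on $[0,1]$, independently of consumption. Let $a_j=1$ for $j<k$, let $a_k$ be uniform on $\{0,1\}$, and let $a_j=1/n$ for $j>k$. Algorithm 1 of \cite{Xu} has regret at least $(k-1)/8$.
\end{Ex}

\subsection{Algorithm}\label{sec:alg}
\paragraph{Normalization.} Choose units so that $\bar u=1$ and $B_0=\one$. Replace each entry $\xi$ of every $a_j$ and $\tilde a_j$ by $\min\{2,n^{-2}\lceil n^2\xi\rceil\}$. Binary decisions that are feasible after this rounding were feasible before it, since an order with an entry equal to $2$ cannot be accepted. A fractional solution that was feasible before uses at most $(1+1/n)\one$ afterwards. Hence rounding lowers $R_n^{off}$ by at most $1$.

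From now on $a_j$ and $\tilde a_j$ denote the rounded vectors. The endpoint $h_j\le1$ is evaluated at the unrounded vector, and conditioning on $a_j$ means conditioning on the unrounded vector.

\paragraph{Prices.} Set
\[
 \beta=\frac1{14\kappa},\qquad \Gamma=\frac{12\kappa}{\beta^2},\qquad K=12\Gamma .
\]
Given a \emph{reference price} $p\in\R^m_{\ge0}$, define for $q\in\R^m_{>0}$
\[
 y_k=\tilde a_k\,\I\{\tilde u_k>\tilde a_k^Tp\},\qquad \ell_k(q)=1+\beta y_k^T(q-p).
\]
Since $y_k^Tp\le1$, we have $\ell_k(q)>0$. For $0\le j\le n$ let
\begin{align*}
 F_j(q)&=-K\sum_i\log q_i-\frac1\beta\sum_{k>j}\log\ell_k(q),\\
 H_j(q)&=\nabla^2F_j(q)=K\diag(q)^{-2}+\beta\sum_{k>j}\frac{y_ky_k^T}{\ell_k(q)^2},\\
 G_j(q)&=F_j(q)-\Gamma\log\det H_j(q).
\end{align*}
For a state $b\in\R^m_{>0}$, define the \emph{potential}
\begin{equation}\label{eq:Phi}
 \Phi_j(b)=\max_{q>0}\big\{-b^T(q-p)-G_j(q)\big\},
\end{equation}
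and let $Q_j(b)$ be the maximizer. Lemma \ref{lem:barrier} shows that this is a smooth, strictly concave problem with a unique solution.

The gradient of $F_j$ describes a plan: at price $q$, spend $y_k/\ell_k(q)$ on order $k$ and keep $K/q_i$ of resource $i$ in reserve. The plan reacts to price changes more slowly than actual demand does, and this leaves room to absorb sampling error.

\begin{algorithm}[H]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\hat p\in\arg\min_{p\ge0}\ (1-\frac1n)\one^Tp+\sum_k(\tilde u_k-\tilde a_k^Tp)^+$.
\State Let $p$ be $\hat p$ with each entry rounded up to a multiple of $n^{-2}$.
\For{$j=1,\dots,n$}
\State $q=Q_j(B_{j-1})$ and $s_j=a_j^Tp$
\State $x_j=\I\{s_j<h_j\}\;\I\{u_j>s_j+(h_j-s_j)\,a_j^T(q-p)\}$
\State $B_j=B_{j-1}-a_jx_j$
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Stability of the Prices}\label{sec:price}
The reference price takes few values, and it leaves little valuable resource unused on the sample. Let $g=\one-\sum_ky_k$ and $\mathcal G=\{0,n^{-2},\dots,2n\}^m$. Note that $|\mathcal G|\le n^{5m}$.

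\begin{lem}\label{lem:ref}
Under Assumptions \ref{as:sample} and \ref{as:density}, the price $p$ of Algorithm \ref{alg:main} satisfies $p\in\mathcal G$, $g\ge\one/n$ and $\E\exp(p^Tg)\le n^{5m}e^{5\kappa m}$.
\end{lem}

The next two lemmas are deterministic and hold for every $p\ge0$. Let $\mathcal B=\{n^{-2},2n^{-2},\dots,1\}^m$.

\begin{lem}\label{lem:barrier}
For all $j$, $q>0$, $b>0$ and $a\ge0$:
\begin{enumerate}
\item[(a)] $K\diag(q)^{-2}\preceq H_j(q)\preceq(K+n/\beta)\diag(q)^{-2}$, and $a^TH_j(q)^{-1}a\le(a^Tq)^2/K$.
\item[(b)] $\nabla^2G_j(q)\succeq\frac12H_j(q)$. The maximizer $Q_j(b)$ exists, is unique, and is smooth in $b$.
\item[(c)] Lines 4--6 of Algorithm \ref{alg:main} map $\mathcal B$ into $\mathcal B$. In particular, the algorithm is feasible.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:shift}
Let $b>0$, $a\ge0$, $q=Q_j(b)$ and $q'=Q_j(b+a)$. Then $a^Tq'\le a^Tq$. If $a^Tq'\le2$, then
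\[
 a^Tq\le3\qquad\text{and}\qquad a^T(q-q')\le3\,a^TH_j(q)^{-1}a .
\]
\end{lem}

\section{Remaining Resource}\label{sec:state}
The loss of decision $x$ on order $j$, measured at the reference price, is
\[
 c_j(x)=(u_j-s_j)^+-x(u_j-s_j)\ge0 .
\]
This section bounds
\[
 \Lambda=\sum_{j=1}^nc_j(x_j)+\Phi_n(B_n)-\Phi_0(\one).
\]
We begin with an estimate for the effect of moving one threshold by $\theta$. Integrals over $[0,\theta]$ are oriented.

\begin{lem}\label{lem:hazard}
Let $t$ be a bounded random variable, $S(y)=\PP\{t>y\}$ and $\rho=S(0)$. Let $\theta\in\R$, $\eta>\beta>0$ and $\gamma=(\eta-\beta)/2$. Suppose $S(y)\le\rho e^{-\eta y}$ for $y\ge0$, and $S(y)\ge\rho e^{-\eta y}$ for $\theta\le y\le0$. Then
\[
 \E\exp\big(\beta[t^+-(t-\theta)^+]\big)-1\le\rho\beta\int_0^\theta e^{-\gamma y}\,dy .
\]
\end{lem}

The state $B_{j-1}$ depends on $\tilde z_j$, because the earlier prices used that sample. So $\tilde z_j$ is not fresh randomness in forward time. It is fresh in backward time, provided we fix $p$ and the state \emph{after} order $j$.

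Let $\mathcal H_j=\sigma(z_k,\tilde z_k:k>j)$. For a deterministic $p$, the functions $\Phi_j$ and $Q_j$ are $\mathcal H_j$-measurable. Let $X_j(b)$ be the decision of line 5 on $z_j$ when $B_{j-1}=b$. A state $b$ has at most two predecessors, namely $b$ and $b+a_j$. The key inequality says that their total weight has mean at most one.

\begin{prop}\label{prop:step}
Under Assumptions \ref{as:sample} and \ref{as:density}, for every deterministic $p\ge0$, $b>0$ and $1\le j\le n$,
\[
 \E\Big[\sum_{x\in\{0,1\}}\I\{X_j(b+xa_j)=x\}\,
 e^{\beta[c_j(x)+\Phi_j(b)-\Phi_{j-1}(b+xa_j)]}\ \Big|\ \mathcal H_j\Big]\le1 .
\]
\end{prop}

Summing over $b\in\mathcal B$ gives a reverse supermartingale. Summing also over $p\in\mathcal G$ gives the following.

\begin{thm}\label{thm:moment}
Under Assumptions \ref{as:sample} and \ref{as:density}, Algorithm \ref{alg:main} satisfies $\E e^{\beta\Lambda}\le n^{7m}$.
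\end{thm}

\section{Regret Analysis}\label{sec:regret}
By weak duality, the offline value of the rounded instance is at most $p^T\one+\sum_j(u_j-s_j)^+$. This holds on every sample path, however $p$ was chosen. Also, $R_n(\pi)=\sum_jx_j(u_j-s_j)+p^T(\one-B_n)$. Allowing $1$ for rounding, the original instance satisfies
\begin{equation}\label{eq:decomp}
 R_n^{off}-R_n(\pi)\le1+\sum_jc_j(x_j)+p^TB_n .
\end{equation}
The potential controls the value of the leftover resource.

\begin{lem}\label{lem:ends}
In Algorithm \ref{alg:main}, $p^TB_n\le\Phi_n(B_n)-\Phi_0(\one)+p^Tg+Km\log n$.
\end{lem}

Therefore
\[
 R_n^{off}-R_n(\pi)\le1+\Lambda+p^Tg+Km\log n .
\]
Theorem \ref{thm:moment} and Lemma \ref{lem:ref} bound exponential moments of $\Lambda$ and $p^Tg$. Jensen's inequality then bounds their means, and Markov's inequality their tails. Since $1/\beta=14\kappa$ and $K=28224\kappa^3$, restoring the units gives the main result.

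\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, under Assumptions \ref{as:sample} and \ref{as:density}, for all $n\ge2$, $m\ge1$ and $B_0>0$, Algorithm \ref{alg:main} satisfies
\[
 Regret_n(\pi)\le C\,\bar u\,\kappa^3\,m\log n .
\]
Moreover, for every $\tau>0$,
\[
 \PP\big\{R_n^{off}-R_n(\pi)>C\bar u(\kappa^3m\log n+\kappa\tau)\big\}\le2e^{-\tau}.
\]
\end{thm}

\subsection{Lower Bound}
For $m=1$ the next result is the known multisecretary bound \cite{Bray}. We include a short proof that tracks $m$.

\begin{thm}\label{thm:lower}
There are absolute constants $c,n_0>0$ such that the following holds whenever $n/m\ge n_0$. Let $a_j$ be uniform on the $m$ standard basis vectors, let $u_j$ be independently uniform on $[0,1]$, and let $B_0=\lfloor n/(2m)\rfloor\one$. Every online algorithm, even one that knows this distribution, has regret at least $c\,m\log(n/m)$.
\end{thm}

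\subsection{Extension: a Hazard Rate Bound Suffices}
\begin{assumption}\label{as:hazard}
There are known $\bar u>0$ and $\eta\in(0,1]$ such that $0\le u_j\le\bar u$ and, for all $j$ and all $s,t\ge0$,
\[
 \PP\{u_j>s+t\mid a_j\}\le e^{-\eta t/\bar u}\,\PP\{u_j>s\mid a_j\}.
\]
\end{assumption}
Assumption \ref{as:density} implies this with $\eta=1/\kappa$. It also holds whenever the conditional density is at least $\eta/\bar u$ on a support $[0,h_j(a)]\subseteq[0,\bar u]$, where $h_j$ may be unknown. Atoms and unbounded densities are allowed.

\begin{thm}\label{thm:hazard}
Under Assumptions \ref{as:sample} and \ref{as:hazard}, there is a randomized algorithm with
\[
 Regret_n(\pi)\le C\,\bar u\,\eta^{-1}m^3\log n
\]
for all $n\ge2$, $m\ge1$ and $B_0>0$, where $C$ is an absolute constant.
\end{thm}
This algorithm, given in Section \ref{app:hazard}, uses a quadratic potential. It sees the future samples only through a reference price and one $m\times m$ matrix, so a union bound over these replaces the backward argument.

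\section{Conclusion}\label{sec:concl}
When the conditional reward densities are bounded above and away from zero on $[0,\bar u]$, one sample per order gives regret $O(m\log n)$. This holds for every endowment and under arbitrary nonstationarity, and it is optimal for $m\le n^{1-\varepsilon}$.

We have not optimized the constants or the dependence on $\kappa$. We do not know whether $\log n$ can be replaced by $\log(n/m)$ when $m$ is close to $n$, or whether $m^3$ can be replaced by $m$ in Theorem \ref{thm:hazard}. It would also be useful to have an algorithm that is not told $\kappa$ or $\eta$.

\section{Appendix}\label{sec:app}

\subsection{Proofs of Examples \ref{ex:sqrt} and \ref{ex:resolve}}
In Example \ref{ex:sqrt}, let $L$ be the number of accepted orders among the first $k$. Let $M=\sum_{j>k}a_j$, which is binomial and independent of $L$. If $L+M<k$, we can add $k-L-M$ rejected early orders to the algorithm's solution. If $L+M>k$, we can exchange $L+M-k$ accepted early orders for rejected late ones. Each addition or exchange gains at least $1$. So the regret is at least $\min_l\E|l+M-k|=\Omega(\sqrt k)$.

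In Example \ref{ex:resolve}, consider the event $\{\tilde a_k=0,\ a_k=1\}$, which has probability $1/4$. Suppose $j\le k$ and all earlier orders were accepted. Then $k-j+1$ units remain, while the remaining samples request $k-j+\frac12$. So the price is zero and order $j$ is accepted almost surely. By induction, the first $k$ orders exhaust the resource. Accepting every order except the $k$th is feasible, and it earns $(k-1)/2$ more in conditional expectation. Off this event, the realized regret is nonnegative. \qed

\subsection{Proof of Lemma \ref{lem:ref}}
Comparing with the objective at $0$ gives $(1-1/n)\|\hat p\|_1\le n$. Hence $\|\hat p\|_1\le2n$ and $p\in\mathcal G$.

Let $\tilde x$ solve the sample LP with endowment $(1-1/n)\one$, and let $\chi_k=\I\{\tilde u_k>\tilde a_k^Tp\}$. Since $p\ge\hat p$, complementary slackness gives $\chi_k\le\tilde x_k$. Thus $\one/n\le g\le\one$. Complementary slackness also gives
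\[
 \hat p^Tg=\frac{\|\hat p\|_1}{n}+\sum_k(\tilde x_k-\chi_k)\,\tilde a_k^T\hat p .
\]
If $\tilde x_k>\chi_k$, then $\tilde a_k^T\hat p\le\tilde u_k\le\tilde a_k^Tp$. Moreover $\tilde a_k^T(p-\hat p)\le\delta:=2m/n^2$. Therefore
\begin{equation}\label{eq:N}
 p^Tg\le\frac m{n^2}+2+N_\delta(p),\qquad
 N_\delta(p):=\sum_k\tilde u_k\,\I\{\tilde a_k^Tp-\delta\le\tilde u_k\le\tilde a_k^Tp\}.
\end{equation}
For deterministic $p$, the summands of $N_\delta(p)$ are independent and lie in $[0,1]$. Each has mean at most $\kappa\delta$, because a reward with endpoint $h$ is at most $h$ and has density at most $\kappa/h$. Using $e^\xi\le1+2\xi$ on $[0,1]$, we get $\E e^{N_\delta(p)}\le e^{2n\kappa\delta}\le e^{2\kappa m}$. Summing over $p\in\mathcal G$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:barrier}}
Write $F_j=-\sum_r\omega_r\log L_r$, where the $L_r$ are the coordinates $q_i$ (with weight $\omega_r=K$) and the functions $\ell_k$, $k>j$ (with weight $\omega_r=1/\beta$). Each has the form $L_r(q)=\alpha_r^Tq+d_r$ with $\alpha_r\ge0$ and $d_r\ge0$. Then $H:=H_j(q)=\sum_r\omega_r\alpha_r\alpha_r^T/L_r^2$.

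(a) The lower bound on $H$ is clear. The upper bound follows from $|\alpha_r^Tv|/L_r\le\max_i|v_i/q_i|$ for every $v\in\R^m$. The lower bound gives $a^TH^{-1}a\le\sum_ia_i^2q_i^2/K\le(a^Tq)^2/K$.

(b) Put $\sigma_r=\omega_r\alpha_r^TH^{-1}\alpha_r/L_r^2$. By (a), $\sigma_r\le\omega_r/K$. Fix a direction $v$ and let $\xi_r=\alpha_r^Tv/L_r$. The derivatives of $H$ along $v$ are
\[
 H'=-2\sum_r\omega_r\xi_r\frac{\alpha_r\alpha_r^T}{L_r^2},\qquad
 H''=6\sum_r\omega_r\xi_r^2\frac{\alpha_r\alpha_r^T}{L_r^2}.
\]
Hence $(\log\det H)'=-2\sum_r\sigma_r\xi_r$, and
\[
 (\log\det H)''=\tr(H^{-1}H'')-\tr\big((H^{-1}H')^2\big)\le6\sum_r\sigma_r\xi_r^2\le\frac6K\,v^THv .
\]
Since $K=12\Gamma$, this gives $\nabla^2G_j\succeq H/2$. By (a),
\[
 b^Tq+G_j(q)\ge b^Tq-(K-2\Gamma)\sum_i\log q_i-\frac1\beta\sum_{k>j}\log\ell_k(q)-\text{const}.
\]
The right side tends to infinity at the boundary of the orthant and at infinity. So $Q_j(b)$ exists and is the unique solution of $\nabla G_j(q)=-b$. It is smooth by the inverse function theorem.

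(c) At $q=Q_j(b)$ we have
\[
 b=-\nabla G_j(q)=\sum_r(\omega_r-2\Gamma\sigma_r)\frac{\alpha_r}{L_r}\ge\frac56\sum_r\omega_r\frac{\alpha_r}{L_r}.
\]
Thus $b_iq_i\ge5K/6>2$ for all $i$. If an order $(u,a)$ is accepted, then $s=a^Tp<h\le1$ and $a^T(q-p)<(u-s)/(h-s)\le1$. So $a_iq_i\le a^Tq<2<b_iq_i$ for all $i$. Hence $b-a>0$, and the entries of $b-a$ are multiples of $n^{-2}$ when $b\in\mathcal B$. \qed

\subsection{Proof of Lemma \ref{lem:shift}}
Assume $a\ne0$. For $\tau\in[0,1]$, let $q^\tau=Q_j(b+\tau a)$ and $\phi(\tau)=a^Tq^\tau>0$. Differentiating $\nabla G_j(q^\tau)=-b-\tau a$ gives $\dot q^\tau=-(\nabla^2G_j)^{-1}a$. By Lemma \ref{lem:barrier},
\begin{equation}\label{eq:phi}
 0\le-\dot\phi=(\dot q^\tau)^T\,\nabla^2G_j\,\dot q^\tau=a^T(\nabla^2G_j)^{-1}a\le2a^TH_j(q^\tau)^{-1}a\le\frac{2\phi^2}K .
\end{equation}
So $\phi$ is nonincreasing. If $\phi(1)\le2$, then $1/\phi(0)\ge1/2-2/K\ge1/3$, and $\phi\le3$ throughout.

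In that case, (\ref{eq:phi}) and $\nabla^2G_j\succeq\frac K2\diag(q^\tau)^{-2}$ give $|\dot q^\tau_i|/q^\tau_i\le6/K$. Thus $q^\tau\le e^{6/K}q$. It follows that $L_r(q^\tau)\le e^{6/K}L_r(q)$ for every $r$, and so $H_j(q^\tau)\succeq e^{-12/K}H_j(q)$. Integrating (\ref{eq:phi}),
\[
 \phi(0)-\phi(1)\le2e^{12/K}a^TH_j(q)^{-1}a\le3a^TH_j(q)^{-1}a. \qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:hazard}}
If $\theta\ge0$, the bracket equals $\min\{t^+,\theta\}$. The left side is then
\[
 \int_0^\theta\beta e^{\beta y}S(y)\,dy\le\rho\beta\int_0^\theta e^{-2\gamma y}\,dy\le\rho\beta\int_0^\theta e^{-\gamma y}\,dy .
\]
If $\theta<0$, the bracket equals $-\min\{(t-\theta)^+,|\theta|\}$. The left side is then
\[
 -\int_0^{|\theta|}\beta e^{-\beta y}S(\theta+y)\,dy
 \le-\rho\beta\int_0^{|\theta|}e^{\eta|\theta|-(\eta+\beta)y}\,dy
 \le-\rho\beta|\theta|e^{\gamma|\theta|},
\]
by Jensen's inequality. Finally, $-|\theta|e^{\gamma|\theta|}\le\int_0^\theta e^{-\gamma y}dy$. \qed

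\subsection{Proof of Proposition \ref{prop:step}}
Condition on $\mathcal H_j$ throughout. Then $q=Q_j(b)$ and $H=H_j(q)$ are fixed, and $z_j,\tilde z_j$ are i.i.d.

\emph{Step 1: separating the order from its sample.} Use $q$ as a trial point in the maximization that defines $\Phi_{j-1}(b+xa_j)$. This gives
\[
 \Phi_j(b)-\Phi_{j-1}(b+xa_j)\le x\,a_j^T(q-p)+G_{j-1}(q)-G_j(q).
\]
By the matrix determinant lemma,
\[
 G_{j-1}(q)-G_j(q)=-\frac1\beta\log\ell_j(q)-\Gamma\log\Big(1+\frac{\beta\,y_j^TH^{-1}y_j}{\ell_j(q)^2}\Big).
\]
For an order $z=(u,a)$ write
\[
 s=a^Tp,\qquad\theta=a^T(q-p)\ge-s,\qquad\ell=1+\beta\theta,\qquad v=a^TH^{-1}a .
\]
The sum in the proposition is at most $A(z_j)\tilde A(\tilde z_j)$, where
\[
 A(z)=\sum_x\I\{X_j(b+xa)=x\}\,e^{\beta[c_j(x)+x\theta]},\qquad
 \tilde A(z)=\begin{cases}\ell^{-1}(1+\beta v/\ell^2)^{-\beta\Gamma}&\text{if }u>s,\\1&\text{otherwise.}\end{cases}
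\]
Here $X_j$ and $c_j$ are evaluated on the order $z$. Since $z_j$ and $\tilde z_j$ are i.i.d.,
\[
 \E[A(z_j)\tilde A(\tilde z_j)]=\E A(z_j)\cdot\E\tilde A(z_j)\le\Big(\tfrac12\E\big[A(z_j)+\tilde A(z_j)\big]\Big)^2 .
\]
It therefore suffices to prove $\E[A+\tilde A\mid a]\le2$ for a single order. Condition on $a$ from now on, and let $h$ be the reward endpoint. If $s\ge h$, then $A=\tilde A=1$ almost surely. So assume $s<h$.

\emph{Step 2: the two predecessors.} Let $t=(u-s)/(h-s)\le1$ and $\theta'=a^T(Q_j(b+a)-p)$. By Lemma \ref{lem:shift}, $-s\le\theta'\le\theta$. The term $x=0$ appears in $A$ exactly when $t\le\theta$, and the term $x=1$ exactly when $t>\theta'$. Also $c_j(x)=(h-s)(t^+-xt)\le t^+-xt$. Hence $A\le A_1+A_2$, where
\[
 A_1=e^{\beta[t^+-(t-\theta)^+]},\qquad A_2=\I\{\theta'<t\le\theta\}\,e^{\beta(1+\theta)} .
\]
In $A_2$ we used $t>\theta'\ge-1$, which gives $t^+-t\le1$.

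The density $\varphi$ of $t$ is supported on $[-s/(h-s),1]\supseteq[-s,1]$ and varies there by a factor of at most $\kappa$. With $\rho=\PP\{t>0\}=\int_0^1\varphi$, it follows that
\begin{equation}\label{eq:dens}
 \varphi\le\kappa\rho,\qquad \PP\{t>y\}\le2\kappa\,\varphi(y)\quad\text{for }-s\le y\le1 .
\end{equation}

\emph{Step 3: the main term.} By (\ref{eq:dens}), the hazard rate of $t$ on $[-s,1)$ is at least $1/(2\kappa)=7\beta$. So Lemma \ref{lem:hazard} applies with $\gamma=3\beta$. We have $e^{-3\beta y}\le(1+\beta y)^{-2}$ for $y\ge0$. The reverse inequality holds for $-1\le y\le0$, since $e^{3\xi/2}(1-\xi)\ge1$ for $0\le\xi\le1/3$. Thus, for either sign of $\theta$,
\[
 \E A_1-1\le\rho\beta\int_0^\theta\frac{dy}{(1+\beta y)^2}=\rho\Big(1-\frac1\ell\Big).
\]
On the other hand,
\[
 \E\tilde A-1=-\rho\Big(1-\frac1\ell\Big)-\rho J,\qquad
 J:=\frac1\ell\Big[1-\Big(1+\frac{\beta v}{\ell^2}\Big)^{-\beta\Gamma}\Big]\ge0 .
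\]
It remains to show $\E A_2\le\rho J$.

\emph{Step 4: paying for the second predecessor.} If $\theta'\ge1$, then $A_2=0$. Otherwise $a^TQ_j(b+a)=s+\theta'<2$. Lemmas \ref{lem:shift} and \ref{lem:barrier}(a) then give
\[
 \theta\le3,\qquad\theta-\theta'\le3v,\qquad v\le9/K .
\]
By (\ref{eq:dens}), $\E A_2\le e^{4\beta}\kappa\rho\cdot3v\le6\kappa\rho v$. Further, $\ell\le17/14$ and $\beta^2\Gamma v\le\frac34\beta^2$. Since $\beta\Gamma\ge1$, Bernoulli's inequality gives
\[
 J\ge\frac{\beta^2\Gamma v}{\ell^3+\ell\beta^2\Gamma v}\ge\frac{\beta^2\Gamma v}2=6\kappa v .
\]
Hence $\E A_2\le\rho J$. \qed

\subsection{Proof of Theorem \ref{thm:moment}}
Fix a deterministic $p\in\mathcal G$. For $b\in\mathcal B$, run lines 4--6 on orders $j+1,\dots,n$, starting from $B_j=b$, and set
\[
 W_j(b)=\exp\Big(\beta\Big[\sum_{k>j}c_k(x_k)+\Phi_n(B_n)-\Phi_j(b)\Big]\Big),\qquad T_j=\sum_{b\in\mathcal B}W_j(b).
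\]
These variables are $\mathcal H_j$-measurable, and $T_n=|\mathcal B|=n^{2m}$. By Lemma \ref{lem:barrier}(c), the run stays in $\mathcal B$. Group the terms of $T_{j-1}$ by the decision $x$ on order $j$ and the resulting state $b$. This gives
\[
 T_{j-1}\le\sum_{b\in\mathcal B}W_j(b)\sum_{x\in\{0,1\}}\I\{X_j(b+xa_j)=x\}\,e^{\beta[c_j(x)+\Phi_j(b)-\Phi_{j-1}(b+xa_j)]}.
\]
Proposition \ref{prop:step} yields $\E[T_{j-1}\mid\mathcal H_j]\le T_j$. Hence $\E W_0(\one)\le\E T_0\le n^{2m}$.

In the actual run, $e^{\beta\Lambda}$ equals $W_0(\one)$ for one $p\in\mathcal G$. So it is at most the sum of $W_0(\one)$ over all $p\in\mathcal G$, which has mean at most $n^{7m}$. \qed

\subsection{Proof of Lemma \ref{lem:ends}}
Let $K'=K-2\Gamma$ and $M=mK'(\log K'-1)$. We have $-G_n(q)=K'\sum_i\log q_i+\Gamma m\log K$. Take $q=K'\one$ in (\ref{eq:Phi}) and use $B_n\le\one$ to get
\[
 \Phi_n(B_n)\ge p^TB_n+M+\Gamma m\log K .
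\]
Next use $\beta^{-1}\log\ell_k(q)\le y_k^T(q-p)$, Lemma \ref{lem:barrier}(a) and $g\ge\one/n$:
\begin{align*}
 \Phi_0(\one)&\le\max_{q>0}\Big\{-g^T(q-p)+K'\sum_i\log q_i\Big\}+\Gamma m\log(K+n/\beta)\\
 &\le p^Tg+M+K'm\log n+\Gamma m\log(K+n/\beta).
\end{align*}
Subtract, and note that $\log(1+n/(\beta K))\le2\log n$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Reveal all the $a_j$ in advance and condition on them. This can only help the algorithm. The regret is a sum of nonnegative contributions, one from each resource.

Consider a resource with capacity $L=\lfloor n/(2m)\rfloor$ that is requested by $N$ orders, where $\gamma=L/N\in[1/4,3/4]$. We may assume exactly $L$ of them are accepted. Indeed, accepting all remaining orders once they all fit can only increase the reward.

Number these orders $1,\dots,N$. Let $\gamma+\delta_k$ be the conditional probability of accepting the $k$th, given the history before its reward is seen. Its conditional expected reward is at most $(\gamma+\delta_k)-(\gamma+\delta_k)^2/2$. Since $\E\sum_k\delta_k=0$, the algorithm earns at most
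\[
 L-\frac{L^2}{2N}-\frac12\E\sum_k\delta_k^2 .
\]
The expected offline value is $L-\frac{L(L+1)}{2(N+1)}\ge L-\frac{L^2}{2N}-\frac18$.

Let $D_k=\sum_{l\le k}(x_l-\gamma)$, so that $D_0=D_N=0$. With $r=N-k+1$, the conditional mean of $D_k^2/r-D_{k-1}^2/(r+1)$ is
\[
 \frac{D_{k-1}^2}{r(r+1)}+\frac{2D_{k-1}\delta_k}{r}+\frac{\gamma(1-\gamma)+(1-2\gamma)\delta_k}{r}
 \ \ge\ -2\delta_k^2+\frac3{16r}-\delta_k^2-\frac1{16r^2}\ \ge\ \frac1{8r}-3\delta_k^2 .
\]
These differences telescope to zero, so $\E\sum_k\delta_k^2\ge\frac1{24}\log N$. The resource thus contributes at least $\frac1{48}\log N-\frac18$.

Finally, $N$ is binomial with mean $n/m$. For large $n/m$, Chebyshev's inequality gives $L/N\in[1/4,3/4]$ with probability at least $1/2$. Summing over the $m$ resources proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:hazard}}\label{app:hazard}
Normalize as in Section \ref{sec:alg}. In this subsection only, set
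\[
 \beta=\eta/65,\qquad K=120\,\beta^{-1}m^2\log n .
\]
If $mK>n$, rejecting every order meets the bound. So assume $mK\le n$.

To break ties, multiply each $u_j$ and $\tilde u_j$ by an independent uniform variable on $[1-1/n,1]$. This costs at most $1$ in regret and preserves Assumption \ref{as:hazard}. It also ensures that $\E[\tilde u_k\I\{\tilde u_k\in J\}\mid\tilde a_k]\le n|J|$ for every interval $J$.

\emph{Reference price.} Let $\hat p$ minimize
\[
 \one^Tp-K\sum_i\log p_i+\sum_k(\tilde u_k-\tilde a_k^Tp)^+
\]
over $p>0$. By optimality, there are $\tilde x_k\in[0,1]$ such that $(\sum_k\tilde x_k\tilde a_k)_i=1-K/\hat p_i$ for all $i$. Here $\tilde x_k=1$ if $\tilde u_k>\tilde a_k^T\hat p$, and $\tilde x_k=0$ if $\tilde u_k<\tilde a_k^T\hat p$. Hence $\|\hat p\|_1\le mK+n\le2n$.

Round $\hat p$ up to multiples of $n^{-3}$ to obtain $p$, which has at most $n^{5m}$ possible values. Define $y_k$, $g$, $s_j$ and $c_j$ as before. The argument for (\ref{eq:N}) now gives $p_ig_i\ge K$ and $p^Tg\le1+mK+N_\delta(p)$, with $\delta=2m/n^3$. For deterministic $p$ we have $\E N_\delta(p)\le n^2\delta\le2$, so $\E e^{N_\delta(p)}\le e^4$. Summing over the possible values of $p$ and applying Jensen's inequality,
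\begin{equation}\label{eq:slack}
 \E\,p^Tg\le mK+5m\log n+5 .
\end{equation}

\emph{Algorithm.} Let $w_j=\diag(p)a_j$ and $Y_j=\diag(p)y_j$, so that $\|w_j\|_1=s_j$ and $\|Y_j\|_1\le1$. Round the entries of $\beta\sum_kY_kY_k^T$ down to multiples of $1/m$, and add $(K+1)I$ to obtain $\Sigma_0$. Set $D_0=0$ and
\begin{gather*}
 \theta_j=w_j^T\Sigma_{j-1}^{-1}(D_{j-1}+w_j),\qquad x_j=\I\{u_j>s_j+\theta_j\},\\
 D_j=D_{j-1}+x_jw_j-Y_j,\qquad\Sigma_j=\Sigma_{j-1}-\beta Y_jY_j^T .
\end{gather*}
Accept order $j$ if $x_j=1$ and the order fits. The rounding error in $\Sigma_0$ has operator norm at most $1$, so
\begin{equation}\label{eq:Sigma}
 \Sigma_j\succeq KI\ \text{ for all }j,\qquad\Sigma_0\preceq(K+2+n)I,\qquad\Sigma_n\preceq(K+2)I .
\end{equation}
The pair $(p,\Sigma_0)$ lies in a deterministic set of size at most $n^{5m}(nm+1)^{m^2}\le n^{8m^2}$.

\emph{A supermartingale.} Fix a deterministic pair in that set. The recursion is then adapted to the forward filtration $\sigma(z_k,\tilde z_k:k\le j)$. Put
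\[
 \Psi_j=\tfrac12D_j^T\Sigma_j^{-1}D_j,\qquad\tilde v_j=Y_j^T\Sigma_{j-1}^{-1}Y_j,\qquad
 \Lambda_j=\Psi_j+\sum_{k\le j}\big(c_k(x_k)-3\tilde v_k\big).
\]
Stop at the first $j$ for which $\Psi_j>K/8$ or $\Sigma_j\not\succeq KI$. We claim that the stopped process $e^{\beta\Lambda_j}$ is a supermartingale.

Suppose the process has not stopped by time $j-1$, and drop the index $j$ from $w,Y,x,s,\theta,\tilde v$. Let $M=\Sigma_{j-1}^{-1}\preceq I/K$ and $\lambda=MD_{j-1}$. Then $\|\lambda\|_2^2\le2\Psi_{j-1}/K\le1/4$. So $\theta\ge-s/2$, and $x=1$ forces $s\le2$. With $\Delta=xw-Y$, it follows that
\[
 \Delta^TM\Delta\le2x\,w^TMw+2\tilde v\le10/K\le1 .
\]
By Cauchy--Schwarz, $(Y^TM\Delta)^2\le\tilde v$. Let $\tilde\theta=\lambda^TY+\tilde v$, so that $(\lambda^TY)^2\le2\tilde\theta^2+2\tilde v$. The Sherman--Morrison formula gives
\begin{align*}
 \Psi_j-\Psi_{j-1}&=\lambda^T\Delta+\tfrac12\Delta^TM\Delta+\frac{\beta(\lambda^TY+Y^TM\Delta)^2}{2(1-\beta\tilde v)}\\
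 &\le x\theta-\lambda^TY+\tilde v+2\beta\big((\lambda^TY)^2+\tilde v\big)
 \ \le\ x\theta-\tilde\theta+4\beta\tilde\theta^2+3\tilde v .
\end{align*}
Writing $t=u_j-s$, we obtain $e^{\beta(\Lambda_j-\Lambda_{j-1})}\le A(z_j)\tilde A(\tilde z_j)$, where
\[
 A=e^{\beta[t^+-(t-\theta)^+]},\qquad\tilde A=e^{-\beta\tilde\theta+4\beta^2\tilde\theta^2}.
\]
As in Step 1 of the proof of Proposition \ref{prop:step}, it suffices to evaluate both on one order and show $\E[A+\tilde A\mid a]\le2$. On a common order, $\tilde\theta=\theta\,\I\{t>0\}$. Let $\rho=\PP\{t>0\mid a\}$.

If $\rho=0$, then $A\le1=\tilde A$ almost surely. Otherwise $s<1$ and $-s/2\le\theta\le1$. Assumption \ref{as:hazard} lets us apply Lemma \ref{lem:hazard} with $\gamma=32\beta\le1$. Since $\int_0^\theta e^{-\gamma y}dy\le\theta-\gamma\theta^2/4$ for $|\theta|\le1$,
\[
 \E[A\mid a]-1\le\rho(\beta\theta-8\beta^2\theta^2).
\]
Using $e^\xi-1\le\xi+\xi^2$ for $|\xi|\le1$, we also have $\E[\tilde A\mid a]-1\le\rho(-\beta\theta+8\beta^2\theta^2)$. This proves the claim.

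\emph{Conclusion.} Apply the maximal inequality for nonnegative supermartingales, and take a union bound over the pairs. With probability at least $1-1/n$, the stopped process of every pair satisfies $\max_j\Lambda_j\le9\beta^{-1}m^2\log n$. Work on this event, with the pair that the algorithm actually uses.

Since $\det\Sigma_j=(1-\beta\tilde v_j)\det\Sigma_{j-1}$, (\ref{eq:Sigma}) gives
\[
 \beta\sum_j\tilde v_j\le\log\frac{\det\Sigma_0}{\det\Sigma_n}\le2m\log n .
\]
So, up to and including the stopping time,
\[
 \Psi_j+\sum_{k\le j}c_k(x_k)\le15\beta^{-1}m^2\log n=K/8 .
\]
By this and (\ref{eq:Sigma}), the process never stops. Thus $\|D_n\|_2^2\le(K+2)K/4\le K^2$, and for each resource $i$,
\[
 p_i\Big(\sum_ja_jx_j\Big)_i=(D_n)_i+p_i(1-g_i)\le p_i .
\]
Hence every order with $x_j=1$ fits. Moreover $p^TB_n=p^Tg-\one^TD_n\le p^Tg+mK$.

By (\ref{eq:decomp}), the realized regret on this event is at most $2+K/8+p^Tg+mK$. Off the event it is at most $n$. Together with (\ref{eq:slack}), this gives $Regret_n(\pi)=O(mK)=O(\eta^{-1}m^3\log n)$. \qed

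\end{document}
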